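\documentclass[10pt, reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\e}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{innerhyp}{Hypothesis}
\newenvironment{hyp}[1]{\renewcommand\theinnerhyp{#1}\innerhyp}{\endinnerhyp}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[A direct analysis of importance sampling for reaction-diffusion equations]
{A direct analysis of moderate deviation importance sampling for stochastic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{2020 Mathematics Subject Classification}. 65C05, 60F10, 60H15.\\
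\textit{Key words and phrases}. importance sampling, moderate deviations, exit problems, stochastic reaction-diffusion equations, Gaussian processes.}

\begin{document}
\begin{abstract}
We give a short proof of the theorems of Gasteratos, Salins and Spiliopoulos on importance sampling for the exit of a stochastic reaction-diffusion equation from a shrinking neighborhood of a stable equilibrium. By It\^o's formula, the likelihood ratio is to leading order a function of the exit point. The second moment of the estimator can then be read off from the Gaussian linearization, and the exit direction is found by adding a small terminal cost. The proof uses no tightness estimates, weak limits or variational representation, and it gives the decay rate even when there is no spectral gap.
\end{abstract}
\maketitle

\section{Introduction}\label{Sec1}

\noindent This paper deals with Monte Carlo estimation of exit probabilities for the stochastic reaction-diffusion equation
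\begin{equation}\label{model}
\partial_tX^\epsilon=\partial_\xi\big(q(\xi)\,\partial_\xi X^\epsilon\big)+f(X^\epsilon)+\sqrt{\epsilon}\,\dot W,\qquad (t,\xi)\in(0,\infty)\times(0,\ell),\qquad X^\epsilon(0)=x^*.
\end{equation}
Here $\dot W$ is space-time white noise, $f$ is a dissipative reaction term of polynomial growth, and $x^*$ is a stable equilibrium of the equation with $\epsilon=0$. The standard example is the Allen-Cahn equation, for which $f(x)=x-x^3$.

Fix $L,T>0$ and a positive function $h=h(\epsilon)$ such that $h\to\infty$ and $r:=\sqrt\epsilon\,h\to0$ as $\epsilon\to0$. Let
\begin{equation}\label{etadef}
\eta^\epsilon=\frac{X^\epsilon-x^*}{r},\qquad \tau^\epsilon=\inf\big\{t>0:\|\eta^\epsilon(t)\|_{L^2}\geq L\big\},\qquad P(\epsilon)=\pr[\tau^\epsilon\le T].
\end{equation}
The probability $P(\epsilon)$ is exponentially small in $h^2$, so plain Monte Carlo needs exponentially many samples. Importance sampling adds a drift that makes the exit likely and weights each sample by a likelihood ratio. Its quality is measured by the decay rate of the second moment of the resulting estimator.

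Dupuis and Wang \cite{DW} showed how to obtain good drifts from subsolutions of a Hamilton-Jacobi equation. The method was adapted to escape from a rest point in \cite{DSZ}, to moderate deviations in \cite{DJ}, and to linear stochastic PDEs in \cite{SS}. For the nonlinear equation \eqref{model}, Gasteratos, Salins and Spiliopoulos \cite{GSS} proposed a drift acting on finitely many eigenvectors of the linearization at $x^*$. Their main results, Theorems 3.1 and 3.2 of \cite{GSS}, identify the decay rate of the second moment, show that it is nearly optimal, and locate the exit point of the associated controlled processes. Their proof starts from a stochastic control representation. It goes on to establish H\"older estimates in space and time, extract weak limits of processes, controls and exit times, and analyze the Euler-Lagrange equations of the limiting problem. We know of no other proof.

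In the present work we prove both theorems by a direct computation in three steps.
\begin{enumerate}
\item The limiting drift is the gradient of a quadratic form $V$. Outside a negligible event, It\^o's formula reduces the likelihood ratio to $\exp(-h^2V(\eta^\epsilon(\tau^\epsilon))+o(h^2))$, and $h\eta^\epsilon$ can be replaced by an Ornstein-Uhlenbeck process that does not depend on $\epsilon$.
\item The second moment is then a Gaussian expectation. We bound it from above by the classical integrability theorem for Gaussian suprema, and from below by the tail of one normal variable.
\item We add $\theta$ times the square of the first coordinate to $V$. For small $\theta$ this raises the decay rate by exactly $\theta L^2$, and Jensen's inequality turns this fact into the statement on the exit point.
\end{enumerate}
No result of \cite{GSS} or \cite{SS} is used, and neither is any large or moderate deviation principle.

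The individual devices are known. The removal of the stochastic integral from the Girsanov weight of a gradient drift is classical. Aristoff \cite[Theorem 2.1 and Section 4]{Aristoff} used it to analyze importance sampling with an inverted potential well in finite dimensions, and this is the closest precedent for our first step. Its deterministic counterpart appears in \cite[Section 3]{SS} and \cite[Section 3.2]{GSS}, as do the constants $\gamma_j$ below and the spectral gap condition. For the evaluation of second moments from the asymptotics of the likelihood ratio, see \cite{GT}. The comparison with the linearized equation is an instance of exponential equivalence \cite[Section 4.2]{DZ}, which has been applied to moderate deviations of stochastic PDEs, e.g. in \cite{Gussetti}. The inequality in the third step is the elementary half of the Bou\'e-Dupuis formula \cite{BD}, and we prove it in the form needed. Our contribution is to show that these devices suffice for the results of \cite{GSS}.

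Section \ref{Sec2} contains the assumptions and the standard facts that we quote. The two theorems are stated and proved in Section \ref{Sec3}. In Section \ref{Sec4} we apply them to the mollified scheme that is used in simulations, and Section \ref{Sec5} concludes.

\section{Notation and Assumptions}\label{Sec2}

\noindent We write $\h=L^2(0,\ell)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, and $\e=C[0,\ell]$, with the supremum norm $\|\cdot\|_\e$. The letter $C$ denotes finite constants that do not depend on $\epsilon$. They may depend on $T$ and may change from line to line.

The assumptions are those of \cite{GSS}. The coefficient $q$ is of class $C^1$ and $\inf q>0$. The operator $A$ is the realization in $\h$ of $\partial_\xi(q\,\partial_\xi\,\cdot)$ with Dirichlet, Neumann, Robin or periodic boundary conditions, and $S(t)=e^{tA}$. We set $F(x)(\xi)=f(x(\xi))$, so that $DF(x^*)$ is multiplication by the bounded function $f'(x^*(\cdot))$.

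\begin{hyp}{1}\label{H1}
The operator $-A$ is self-adjoint and nonnegative, and it has an orthonormal basis of eigenvectors that is bounded in $\e$.
\end{hyp}

\begin{hyp}{2}\label{H2}
The function $f\in C^2(\R)$ is the sum of a Lipschitz function and a non-increasing function. For some $p_0\ge3$ we have $|f^{(i)}(x)|\le C(1+|x|^{p_0-i})$, $i=0,1,2$.
\end{hyp}

\begin{hyp}{3(a)}\label{H3a}
The point $x^*\in Dom(A)$ is an asymptotically stable equilibrium, with $Ax^*+F(x^*)=0$.
\end{hyp}

\begin{hyp}{3(b)}\label{H3b}
The self-adjoint operator $B:=-A-DF(x^*)$ has an orthonormal basis of eigenvectors $\{e_j\}_{j\geq1}\subset\e$, with eigenvalues $0\le a_1\le a_2\le\cdots$.
\end{hyp}

These four hypotheses are in force throughout. The next one is assumed only where stated. It concerns the number $k$ of modes on which the scheme acts.

\begin{hyp}{3(c$'$)}\label{H3c}
We have $k\ge1$, $a_1<a_2$ and $3a_1<a_{k+1}$.
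\end{hyp}

In \cite{GSS} the symbols $a_j,e_j,k$ are written $a_j^f,e_j^f,k_0$. For $x\in\h$ we put $x_j=\langle x,e_j\rangle$, and we define
\begin{equation}\label{gamma}
\gamma_j:=\Big(2\int_0^Te^{-2a_js}ds\Big)^{-1}=\frac{a_j}{1-e^{-2a_jT}}=\frac{a_j}{2}+\frac{a_j}{2}\coth(a_jT).
\end{equation}
If $a_j=0$, such expressions are understood as limits. The sequence $\{\gamma_j\}$ is positive and non-decreasing.

Let $W$ be the cylindrical Wiener process associated with $\dot W$. Its coordinates $\beta_j=\langle W,e_j\rangle$ are independent Brownian motions. Apart from the smoothness of $f$, Hypotheses \ref{H1} and \ref{H2} enter only through the following standard facts (see \cite[Section 4.1]{Cerrai}, \cite[Chapter 5]{DPZ} and \cite[Theorem 2.2]{CR}):
\begin{itemize}
\item the operators $S(t)$, $t\in[0,T]$, are uniformly bounded on $L^\infty(0,\ell)$;
\item the stochastic convolution $W_A(t)=\int_0^tS(t-s)dW(s)$ has paths in $C([0,T];\e)$;
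\item equation \eqref{model} has a pathwise unique mild solution with paths in $C([0,T];\e)$.
\end{itemize}
All stochastic equations below are solved in this mild sense.

Besides elementary stochastic calculus, we quote one more result. It is the sharp form of Fernique's theorem; see \cite{MS} or \cite[Corollary 3.2]{LT}.

\begin{thm}\label{Fernique}
Let $\{g_n\}$ be a countable centered Gaussian family with $\sup_n|g_n|<\infty$ almost surely. Then $s^2:=\sup_n\ex g_n^2$ is finite, and $\ex\exp(\alpha\sup_ng_n^2)<\infty$ whenever $2\alpha s^2<1$.
\end{thm}

\section{Importance Sampling and Asymptotic Theory}\label{Sec3}

\subsection{The scheme and main results}
We usually write $\eta,\tau$ for $\eta^\epsilon,\tau^\epsilon$. Since $x^*$ is an equilibrium,
\begin{equation}\label{etaeq}
d\eta=\big[A\eta+F_\epsilon(\eta)\big]dt+h^{-1}dW,\qquad\eta(0)=0,\qquad F_\epsilon(x):=\frac{F(x^*+rx)-F(x^*)}{r}.
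\end{equation}
Fix an integer $k\geq0$ and set
\begin{equation}\label{Vdef}
V(x)=\sum_{j\le k}a_jx_j^2,\qquad u(x)=DV(x)=2\sum_{j\le k}a_jx_je_j.
\end{equation}
The property of this drift that drives the whole proof is
\begin{equation}\label{key}
\langle u(x),Bx\rangle=2\sum_{j\le k}a_j^2x_j^2=\tfrac12\|u(x)\|^2.
\end{equation}

Let $u^\epsilon:[0,T]\times\h\to\h$ be measurable maps that converge to $u$ as $\epsilon\to0$, uniformly for $t\in[0,T]$ and $x$ in bounded sets. The scheme applies the drift $u^\epsilon$ until the exit time. Its likelihood ratio is
\begin{equation}\label{Lambda}
\Lambda=\exp\bigg(-h\int_0^{\tau\wedge T}\langle u^\epsilon(t,\eta(t)),dW(t)\rangle+\frac{h^2}{2}\int_0^{\tau\wedge T}\|u^\epsilon(t,\eta(t))\|^2dt\bigg).
\end{equation}
Under $d\pr^\epsilon=\Lambda^{-1}d\pr$, the variable $\Lambda\one_{\{\tau\le T\}}$ is an unbiased estimator of $P(\epsilon)$, with second moment
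\begin{equation}\label{Qdef}
Q^\epsilon(u^\epsilon):=\ex^\epsilon\big[\Lambda^2\one_{\{\tau\le T\}}\big]=\ex\big[\Lambda\one_{\{\tau\le T\}}\big].
\end{equation}

The decay rate is expressed in \cite{GSS} through a deterministic control problem. Let $\mathcal T$ be the set of $y\in C([0,T];\h)$ with $y(0)=0$ for which there is $\tau_y\in(0,T]$ such that $\|y(\tau_y)\|=L$ and $\|y\|\le L$ on $[0,\tau_y]$. Let
\[
\mathcal C_y=\big\{v\in L^2([0,T];\h):\ \dot y=-By-u(y)+v\big\}.
\]
A path may admit several times $\tau_y$. The proof will show that the choice does not affect the infimum below.

\begin{thm}[Moderate deviations]\label{MDPthm}
For every $k\ge0$,
\begin{equation}\label{main1}
\begin{aligned}
\lim_{\epsilon\to0}-\frac1{h^2}\log Q^\epsilon(u^\epsilon)&=\inf_{y\in\mathcal T}\inf_{v\in\mathcal C_y}\int_0^{\tau_y}\Big(\frac12\|v(t)\|^2-\|u(y(t))\|^2\Big)dt\\
&=L^2\min_{j\ge1}\big(\gamma_j+a_j\one_{\{j\le k\}}\big).
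\end{aligned}
\end{equation}
\end{thm}

The first equality is Theorem 3.1 of \cite{GSS}, where Hypothesis \ref{H3c} is also assumed.

The second theorem compares this rate with two quantities. One is the value $U(0,0)=a_1L^2$ of the subsolution $U(t,x)=a_1L^2-\langle Bx,x\rangle$. The other is
\[
G_T(0,0)=\inf\Big\{\frac12\int_0^T\|\dot\phi+B\phi\|^2dt:\ \phi(0)=0,\ \|\phi\|<L\text{ on }[0,T),\ \|\phi(T)\|=L\Big\},
\]
where $\phi$ ranges over continuous paths in $\h$ or in $\e$. The theorem also involves the controlled equation
\begin{equation}\label{controleq}
d\hat\eta=\big[A\hat\eta+F_\epsilon(\hat\eta)+v(t)-u^\epsilon(t,\hat\eta)\big]dt+h^{-1}dW,\qquad\hat\eta(0)=0.
\end{equation}
We denote its solution by $\hat\eta^{\epsilon,v}$, and the first time at which $\|\hat\eta^{\epsilon,v}\|=L$ by $\hat\tau^{\epsilon,v}$. Let $\mathscr A^\epsilon$ be the class of adapted $\h$-valued controls $v$ with $\hat\tau^{\epsilon,v}\le T$ almost surely and $\ex\int_0^{\hat\tau^{\epsilon,v}}\|v\|^2dt<\infty$. The cost of such a control is
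\[
J^\epsilon(v)=\ex\int_0^{\hat\tau^{\epsilon,v}}\Big(\frac12\|v(t)\|^2-\|u^\epsilon(t,\hat\eta^{\epsilon,v}(t))\|^2\Big)dt.
\]

\begin{thm}[Near asymptotic optimality]\label{Optthm}
Assume Hypothesis \ref{H3c}. If $v^\epsilon\in\mathscr A^\epsilon$ satisfy
\begin{equation}\label{approxmin}
-\frac1{h^2}\log Q^\epsilon(u^\epsilon)\ge J^\epsilon(v^\epsilon)-\epsilon^2,
\end{equation}
then
\begin{equation}\label{exitplace}
\lim_{\epsilon\to0}\ex\big\langle\hat\eta^{\epsilon,v^\epsilon}(\hat\tau^{\epsilon,v^\epsilon}),e_1\big\rangle^2=L^2.
\end{equation}
Furthermore,
\begin{equation}\label{main2}
G_T(0,0)+U(0,0)=\lim_{\epsilon\to0}-\frac1{h^2}\log Q^\epsilon(u^\epsilon)\le2G_T(0,0).
\end{equation}
We have $U(0,0)\le G_T(0,0)$, and $G_T(0,0)\to U(0,0)$ as $T\to\infty$.
\end{thm}

This is Theorem 3.2 of \cite{GSS}.

\begin{rem}
The choice $k=0$, $u^\epsilon=0$ is plain Monte Carlo. In this case Theorem \ref{MDPthm} and Lemma \ref{varlem} below give $-h^{-2}\log P(\epsilon)\to\gamma_1L^2=G_T(0,0)$. The second moment of an unbiased estimator is at least $P(\epsilon)^2$, so no such estimator has a better rate than $2G_T(0,0)$.
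\end{rem}

Both theorems will follow from the asymptotics of a one-parameter family of expectations. For $\theta\ge0$ define
\begin{equation}\label{thetadef}
\begin{gathered}
Q^\epsilon_\theta=\ex\big[\Lambda\,e^{-\theta h^2\eta_1(\tau)^2}\one_{\{\tau\le T\}}\big],\\
c_j(\theta)=a_j\one_{\{j\le k\}}+\theta\one_{\{j=1\}},\qquad\mu(\theta)=\min_{j\ge1}\big(c_j(\theta)+\gamma_j\big).
\end{gathered}
\end{equation}
The minimum is attained, because $c_j(\theta)=0$ for large $j$ and $\gamma_j$ is non-decreasing. Note that $Q_0^\epsilon=Q^\epsilon(u^\epsilon)$, and that the last expression in \eqref{main1} is $L^2\mu(0)$.

\subsection{On the limiting variational problem}
The deterministic problem is solved by the Cauchy-Schwarz inequality.

\begin{lem}\label{varlem}
The double infimum in \eqref{main1} equals $L^2\mu(0)$, and $G_T(0,0)=\gamma_1L^2$.
\end{lem}

\begin{proof}
Let $y\in\mathcal T$, $v\in\mathcal C_y$ and $w=v-u(y)$, so that $\dot y_j=-a_jy_j+w_j$ for every $j$. By \eqref{key},
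\[
\tfrac12\|v\|^2-\|u(y)\|^2=\tfrac12\|w\|^2+\langle u(y),w\rangle-\tfrac12\|u(y)\|^2=\tfrac12\|w\|^2+\frac{d}{dt}V(y).
\]
Since $y_j(t)=\int_0^te^{-a_j(t-s)}w_j(s)ds$, the Cauchy-Schwarz inequality gives $\gamma_jy_j(t)^2\le\frac12\int_0^tw_j^2ds$ for $t\le T$. Hence, for every admissible $\tau_y$,
\[
\int_0^{\tau_y}\Big(\frac12\|v\|^2-\|u(y)\|^2\Big)dt\ge\sum_j\big(\gamma_j+c_j(0)\big)y_j(\tau_y)^2\ge L^2\mu(0).
\]
Let $i$ be an index that attains $\mu(0)$. Both inequalities are equalities for
\[
w(t)=2\gamma_iLe^{-a_i(T-t)}e_i,\qquad y(t)=L\,\frac{\sinh(a_it)}{\sinh(a_iT)}\,e_i.
\]
This path is continuous in $\e$ and reaches the sphere of radius $L$ for the first time at $T$. The first claim follows, and the same computation with $k=0$ gives the second.
\end{proof}

The spectral gap is used only in the next lemma.

\begin{lem}\label{gaplem}
Assume Hypothesis \ref{H3c} and let $\theta_0=\min\{a_2-a_1,\frac12(a_{k+1}-3a_1)\}>0$. Then $\mu(\theta)=a_1+\gamma_1+\theta$ for all $\theta\in[0,\theta_0]$.
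\end{lem}

\begin{proof}
For $2\le j\le k$ we have $a_j+\gamma_j\ge a_1+\gamma_1+\theta_0$. The function $s\mapsto s\coth s$ is increasing on $[0,\infty)$, so \eqref{gamma} gives $\gamma_j-\gamma_1\ge\frac12(a_j-a_1)$. For $j>k$ this is at least $a_1+\theta_0$. Thus the minimum in \eqref{thetadef} is attained at $j=1$.
\end{proof}

\subsection{Linearization of $\eta^\epsilon$ and of the likelihood ratio}
Define
\[
Z(t)=W_A(t)+\int_0^te^{-(t-s)B}DF(x^*)W_A(s)\,ds.
\]
This is a centered Gaussian process with continuous paths in $\h$, and it does not depend on $\epsilon$. Testing against $e_j\in Dom(A)$ gives $dZ_j=-a_jZ_jdt+d\beta_j$ with $Z_j(0)=0$. The coordinates $Z_j$ are therefore independent, and
\begin{equation}\label{variance}
\ex Z_j(t)^2\le\ex Z_j(T)^2=\frac1{2\gamma_j},\qquad t\le T.
\end{equation}
All the errors will be measured by the single number
\[
b=b(\epsilon):=r+h^{-2}+\sup_{t\le T,\ \|x\|\le L}\|u^\epsilon(t,x)-u(x)\|,
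\]
which tends to $0$ with $\epsilon$.

\begin{lem}\label{linlem}
There are events $\Omega_\epsilon$ with the following properties.
\begin{enumerate}
\item[(i)] For every $K>0$, both $\pr[\Omega_\epsilon^c]$ and $\ex[\Lambda\one_{\Omega_\epsilon^c}]$ are at most $e^{-Kh^2}$ when $\epsilon$ is small enough.
\item[(ii)] For small $\epsilon$, on $\Omega_\epsilon$ we have
\[
\sup_{t\le T}\|\eta(t)-h^{-1}Z(t)\|\le C\sqrt b,\qquad\big|h^{-2}\log\Lambda+V(\eta(\tau\wedge T))\big|\le C\sqrt b.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $m=\sup_{t\le T}\|W_A(t)\|_\e$ and $N=\int_0^{\tau\wedge T}\langle u^\epsilon(t,\eta)-u(\eta),dW\rangle$, and set
\[
\Omega_\epsilon=\{m\le hb^{-1/4}\}\cap\{|N|\le h\sqrt b\}.
\]

(i) Theorem \ref{Fernique}, applied to the values of $W_A$ on a countable dense set, gives $\ex e^{\alpha m^2}<\infty$ for some $\alpha>0$. The quadratic variation of $N$ is at most $Tb^2$. By Markov's inequality and the exponential martingale inequality,
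\[
\pr[\Omega_\epsilon^c]\le Ce^{-\alpha h^2/\sqrt b}+2e^{-h^2/(2Tb)}.
\]
For $p\geq1$, the variable $\Lambda^p$ is the terminal value of an exponential martingale multiplied by the factor $\exp(\frac12p(p+1)h^2\int_0^{\tau\wedge T}\|u^\epsilon\|^2dt)$. Therefore
\begin{equation}\label{moments}
\ex\Lambda^p\le\exp\Big(\tfrac12p(p+1)h^2T\sup_{t\le T,\ \|x\|\le L}\|u^\epsilon(t,x)\|^2\Big).
\end{equation}
In particular $\ex[\Lambda\one_{\Omega_\epsilon^c}]\le e^{Ch^2}\pr[\Omega_\epsilon^c]^{1/2}$ by the Cauchy-Schwarz inequality. Since $b\to0$, (i) follows.

(ii) Let $R_\epsilon(x)=F_\epsilon(x)-DF(x^*)x$. If $r\|x\|_\e\le1$, Taylor's formula gives
\[
\|F_\epsilon(x)\|_\e\le C\|x\|_\e,\qquad\|R_\epsilon(x)\|_\e\le Cr\|x\|_\e^2.
\]
We work on $\Omega_\epsilon$. Up to the first time at which $r\|\eta\|_\e=1$, the mild form of \eqref{etaeq} yields
\[
\|\eta(t)\|_\e\le C\int_0^t\|\eta(s)\|_\e\,ds+b^{-1/4},
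\]
so $\|\eta(t)\|_\e\le Cb^{-1/4}$ by Gr\"onwall's inequality. For small $\epsilon$ we have $Crb^{-1/4}\le Cb^{3/4}<1$. Hence that time does not occur in $[0,T]$, and
\begin{equation}\label{remainder}
\sup_{t\le T}\|R_\epsilon(\eta(t))\|\le Crb^{-1/2}\le C\sqrt b.
\end{equation}
Testing \eqref{etaeq} against $e_j$ gives
\begin{equation}\label{coordinates}
d\eta_j=\big[-a_j\eta_j+\langle R_\epsilon(\eta),e_j\rangle\big]dt+h^{-1}d\beta_j.
\end{equation}
Thus $\eta(t)-h^{-1}Z(t)=\int_0^te^{-(t-s)B}R_\epsilon(\eta(s))ds$. As $e^{-tB}$ is a contraction on $\h$, the first estimate follows from \eqref{remainder}.

The function $V$ depends on finitely many coordinates. By It\^o's formula, \eqref{coordinates} and \eqref{key},
\[
dV(\eta)=\Big[-\tfrac12\|u(\eta)\|^2+\langle u(\eta),R_\epsilon(\eta)\rangle+h^{-2}\sum_{j\le k}a_j\Big]dt+h^{-1}\langle u(\eta),dW\rangle.
\]
We integrate this and add it to $h^{-2}\log\Lambda$, which gives
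\[
h^{-2}\log\Lambda+V(\eta(\tau\wedge T))=\int_0^{\tau\wedge T}\Big[\frac{\|u^\epsilon(t,\eta)\|^2-\|u(\eta)\|^2}{2}+\langle u(\eta),R_\epsilon(\eta)\rangle+h^{-2}\sum_{j\le k}a_j\Big]dt-\frac Nh.
\]
Before time $\tau$ we have $\|\eta\|\le L$. By \eqref{remainder} and the definitions of $b$ and $\Omega_\epsilon$, each term on the right is at most $C\sqrt b$ in absolute value.
\end{proof}

\subsection{Limiting behavior of the second moment}

\begin{prop}\label{mainprop}
For every $k\geq0$ and $\theta\ge0$,
\[
\lim_{\epsilon\to0}-\frac1{h^2}\log Q^\epsilon_\theta=L^2\mu(\theta).
\]
\end{prop}

\begin{proof}
Write $c_j=c_j(\theta)$ and $\mu=\mu(\theta)$. On $\Omega_\epsilon\cap\{\tau\le T\}$ we have $\|\eta(\tau)\|=L$ and, by Lemma \ref{linlem}(ii),
\begin{equation}\label{weight}
\Lambda\,e^{-\theta h^2\eta_1(\tau)^2}=\exp\Big(-h^2\Big[\sum_jc_j\eta_j(\tau)^2+O(\sqrt b)\Big]\Big),
\end{equation}
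where the error term has a deterministic bound.

\smallskip
\noindent\emph{Upper bound for $Q_\theta^\epsilon$.} Fix $\lambda\in(0,\mu)$ and define a bounded operator by $\Gamma e_j=\sqrt{(\lambda-c_j)^+}\,e_j$. Since $c_j\ge0$,
\[
\lambda-c_j\le\frac\lambda\mu(\mu-c_j)\le\frac\lambda\mu\gamma_j.
\]
By \eqref{variance} and independence, $\langle\Gamma Z(t),\chi\rangle$ has variance at most $\lambda/(2\mu)<1/2$ whenever $t\le T$ and $\|\chi\|\le1$. Applying Theorem \ref{Fernique} to a countable dense set of pairs $(t,\chi)$, we find that
\[
M:=\ex\exp\Big(\sup_{t\le T}\|\Gamma Z(t)\|^2\Big)<\infty.
\]
On $\Omega_\epsilon\cap\{\tau\le T\}$, Lemma \ref{linlem}(ii) gives
\[
\lambda L^2-\sum_jc_j\eta_j(\tau)^2=\sum_j(\lambda-c_j)\eta_j(\tau)^2\le\|\Gamma\eta(\tau)\|^2\le h^{-2}\sup_{t\le T}\|\Gamma Z(t)\|^2+C\sqrt b.
\]
Together with \eqref{weight}, this shows that
\[
Q^\epsilon_\theta\le Me^{-h^2(\lambda L^2-C\sqrt b)}+\ex[\Lambda\one_{\Omega_\epsilon^c}].
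\]
By Lemma \ref{linlem}(i), $\liminf_{\epsilon\to0}(-h^{-2}\log Q_\theta^\epsilon)\ge\lambda L^2$. Now let $\lambda\uparrow\mu$.

\smallskip
\noindent\emph{Lower bound for $Q_\theta^\epsilon$.} Choose $i$ with $c_i+\gamma_i=\mu$, fix $\delta>0$, and let
\[
E_\epsilon=\big\{Z_i(T)\ge(L+\delta)h\big\}\cap\Big\{\sup_{t\le T}\|Z(t)-Z_i(t)e_i\|\le\delta h\Big\}.
\]
The two events are independent, and the probability of the second tends to $1$. The variable $Z_i(T)$ is normal with variance $1/(2\gamma_i)$. In view of Lemma \ref{linlem}(i), it follows that
\[
\pr[E_\epsilon\cap\Omega_\epsilon]=\exp\big(-h^2[\gamma_i(L+\delta)^2+o(1)]\big).
\]
For small $\epsilon$, Lemma \ref{linlem}(ii) shows that on $E_\epsilon\cap\Omega_\epsilon$ we have $\eta_i(T)\ge L$, hence $\tau\le T$, and also $\|\eta(\tau)-\eta_i(\tau)e_i\|\le2\delta$. On this event, then, $\sum_jc_j\eta_j(\tau)^2\le c_iL^2+4\delta^2\max_jc_j$. By \eqref{weight},
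\[
\limsup_{\epsilon\to0}-\frac1{h^2}\log Q_\theta^\epsilon\le c_iL^2+4\delta^2\max_jc_j+\gamma_i(L+\delta)^2.
\]
The right-hand side tends to $L^2\mu$ as $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{MDPthm}}
By Proposition \ref{mainprop} with $\theta=0$, the limit in \eqref{main1} equals $L^2\mu(0)$. By Lemma \ref{varlem}, so does the double infimum. \qed

\subsection{Proof of Theorem \ref{Optthm}}
By Proposition \ref{mainprop} and Lemmas \ref{varlem} and \ref{gaplem}, the limit in \eqref{main2} is $(\gamma_1+a_1)L^2=G_T(0,0)+U(0,0)$. Formula \eqref{gamma} shows that $\gamma_1>a_1$ and that $\gamma_1\to a_1$ as $T\to\infty$. This proves every assertion except \eqref{exitplace}.

To prove \eqref{exitplace}, we first show that for small $\epsilon$, all $v\in\mathscr A^\epsilon$ and all $\theta\ge0$,
\begin{equation}\label{Jensen}
-\frac1{h^2}\log Q^\epsilon_\theta\le J^\epsilon(v)+\theta\,\ex\big[\hat\eta_1(\hat\tau)^2\big],
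\end{equation}
where $\hat\eta=\hat\eta^{\epsilon,v}$ and $\hat\tau=\hat\tau^{\epsilon,v}$. Put $\hat u(t)=u^\epsilon(t,\hat\eta(t))$, which is bounded on $[0,\hat\tau]$, and $w=v-\hat u$. Let
\[
\sigma_n=\hat\tau\wedge\inf\Big\{t:\int_0^t\|w\|^2ds\ge n\Big\},\qquad M_n=\exp\Big(-h\int_0^{\sigma_n}\langle w,dW\rangle-\frac{h^2}2\int_0^{\sigma_n}\|w\|^2dt\Big).
\]
By Girsanov's theorem, $W^n=W+h\int_0^{\cdot\wedge\sigma_n}w\,dt$ is a cylindrical Wiener process under $M_n\,d\pr$. We may therefore compute $Q_\theta^\epsilon$ under this measure, using the solution $\eta^n$ of \eqref{etaeq} driven by $W^n$.

Up to time $\sigma_n$, equation \eqref{controleq} says that $\hat\eta$ also solves \eqref{etaeq} driven by $W^n$. Since $f$ is locally Lipschitz, $\eta^n=\hat\eta$ on $[0,\sigma_n]$. On the event $\{\sigma_n=\hat\tau\}$, the exit time of $\eta^n$ is thus $\hat\tau\le T$, and the likelihood ratio \eqref{Lambda} formed from $(\eta^n,W^n)$ is
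\[
\hat\Lambda=\exp\Big(-h\int_0^{\hat\tau}\langle\hat u,dW\rangle-h^2\int_0^{\hat\tau}\big(\langle\hat u,w\rangle-\tfrac12\|\hat u\|^2\big)dt\Big).
\]
Keeping only this event and using $v=w+\hat u$, we obtain
\[
Q^\epsilon_\theta\ge\ex\big[M_n\hat\Lambda\,e^{-\theta h^2\hat\eta_1(\hat\tau)^2}\one_{\{\sigma_n=\hat\tau\}}\big]=\ex\big[e^{-Y}\one_{\{\sigma_n=\hat\tau\}}\big],
\]
where
\[
Y=h\int_0^{\hat\tau}\langle v,dW\rangle+h^2\int_0^{\hat\tau}\big(\tfrac12\|v\|^2-\|\hat u\|^2\big)dt+\theta h^2\hat\eta_1(\hat\tau)^2.
\]
Because $\ex\int_0^{\hat\tau}\|v\|^2dt<\infty$, the events $\{\sigma_n=\hat\tau\}$ increase to an event of probability one, and the stochastic integral in $Y$ has mean zero. Monotone convergence and Jensen's inequality give $Q^\epsilon_\theta\ge\ex e^{-Y}\ge e^{-\ex Y}$, which is \eqref{Jensen}.

Now take $v=v^\epsilon$ and $\theta=\theta_0$. Combining \eqref{Jensen} with \eqref{approxmin}, and then using Proposition \ref{mainprop} and Lemma \ref{gaplem}, we get
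\[
\theta_0\,\ex\big[\hat\eta_1(\hat\tau)^2\big]\ge-\frac1{h^2}\log Q^\epsilon_{\theta_0}+\frac1{h^2}\log Q^\epsilon_0-\epsilon^2\longrightarrow L^2\big(\mu(\theta_0)-\mu(0)\big)=\theta_0L^2.
\]
Since $\hat\eta_1(\hat\tau)^2\le L^2$, this proves \eqref{exitplace}. \qed

\begin{rem}
For $k\geq1$ the rate in \eqref{main1} is $L^2\min\{a_1+\gamma_1,\gamma_{k+1}\}$. Hence the equality in \eqref{main2} holds if and only if $a_1+\gamma_1\le\gamma_{k+1}$. The proof of \eqref{exitplace} requires only that $\mu(0)$ be attained at $j=1$ and at no other index.
\end{rem}

\section{Implementation and bounds for positive noise}\label{Sec4}

\noindent The simulations in \cite{GSS} take $k=1$ and switch the drift off near the origin, following \cite{DSZ}. For $\kappa\in(0,1)$, let $F_1(x)=a_1(L^2-x_1^2)$ and $F_2=a_1(L^2-h^{-2\kappa})$. The drift is minus the gradient of $-2h^{-2}\log(e^{-h^2F_1/2}+e^{-h^2F_2/2})$, that is,
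\begin{equation}\label{mollified}
u^\epsilon(x)=2a_1\rho^\epsilon(x)\,x_1e_1,\qquad\rho^\epsilon(x)=\Big[1+\exp\Big(\tfrac12a_1h^2(h^{-2\kappa}-x_1^2)\Big)\Big]^{-1}.
\end{equation}

\begin{cor}\label{cor}
Assume $3a_1<a_2$ and fix $T>0$. The conclusions of Theorems \ref{MDPthm} and \ref{Optthm} hold for \eqref{mollified}, with $k=1$. Moreover, there are $\epsilon_0>0$ and $C_1<\infty$ such that
\[
-\frac1{h^2}\log Q^\epsilon(u^\epsilon)\ge\begin{cases}2a_1L^2&\text{if }\epsilon<\epsilon_0,\\[2pt]2a_1L^2-C_1h^{-2}e^{-h^2}&\text{if }\sqrt\epsilon\,h\le1.\end{cases}
\]
\end{cor}

\begin{proof}
Fix $0<\delta<R$. The quantity $\|u^\epsilon(x)-u(x)\|=2a_1|x_1|(1-\rho^\epsilon(x))$ is at most $2a_1\delta$ when $|x_1|\le\delta$. When $\delta\le|x_1|\le R$, it is at most $2a_1R\exp(-\frac12a_1h^2(\delta^2-h^{-2\kappa}))$, which tends to $0$. So $u^\epsilon\to u$ uniformly on bounded sets, and both theorems apply. The decay rate is $(a_1+\gamma_1)L^2>2a_1L^2$, which gives the first bound.

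The second bound needs proof only for $\epsilon\ge\epsilon_0$. In that case $h^2\le1/\epsilon_0$, and \eqref{moments} with $p=1$ gives $-h^{-2}\log Q^\epsilon(u^\epsilon)\ge-4a_1^2L^2T$. It suffices to take $C_1=(2a_1L^2+4a_1^2L^2T)\,\epsilon_0^{-1}e^{1/\epsilon_0}$.
\end{proof}

\begin{rem}
Theorem 4.1 of \cite{GSS} gives two lower bounds for $-h^{-2}\log Q^\epsilon(u^\epsilon)$, both with right-hand side at most $a_1L^2$. One holds for small $\epsilon$, and the other holds up to terms of size $C_1h^{-2}e^{-c_2h^2}$. For each fixed $T$, Corollary \ref{cor} contains both. Our $\epsilon_0$ and $C_1$ depend on $T$, and we claim no uniformity in $T$. The corresponding quantities in \cite{GSS} also depend on $T$, through Proposition 4.1 and Theorem 3.2 there. The dependence of $\epsilon_0$ on $T$ cannot be removed: for linear $f$ and fixed $\epsilon$, the coordinate $\eta_1$ is an Ornstein-Uhlenbeck process, so $Q^\epsilon(u^\epsilon)\ge P(\epsilon)^2\to1$ as $T\to\infty$.
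\end{rem}

\section{Conclusions and Future Work}\label{Sec5}

\noindent We have derived the asymptotic theory of the scheme of \cite{GSS} from the identity \eqref{key} and two Gaussian estimates. The reaction term was handled by one local application of Gr\"onwall's inequality, and the spectral gap served only to decide which of the numbers $\gamma_j+a_j\one_{\{j\le k\}}$ is the smallest.

Two questions are left open by this approach. The first concerns time horizons that grow as $\epsilon\to0$. There the It\^o correction $(\tau\wedge T)\sum_{j\le k}a_j$ in $\log\Lambda$ may cease to be negligible, and the mollification in \eqref{mollified} becomes important. The second concerns the relative error, which would require the prefactors in Proposition \ref{mainprop} as well as the exponential rate.

\begin{thebibliography}{99}

\bibitem{Aristoff} D. Aristoff. Estimating small probabilities for Langevin dynamics. arXiv:1205.2400, 2012.

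\bibitem{BD} M. Bou\'e and P. Dupuis. A variational representation for certain functionals of Brownian motion. \emph{Ann. Probab.}, 26:1641--1659, 1998.

\bibitem{Cerrai} S. Cerrai. \emph{Second Order PDE's in Finite and Infinite Dimension: A Probabilistic Approach}. Lecture Notes in Mathematics 1762, Springer, 2001.

\bibitem{CR} S. Cerrai and M. R\"ockner. Large deviations for stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term. \emph{Ann. Probab.}, 32:1100--1139, 2004.

\bibitem{DPZ} G. Da Prato and J. Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}. Second edition, Cambridge University Press, 2014.

\bibitem{DZ} A. Dembo and O. Zeitouni. \emph{Large Deviations Techniques and Applications}. Second edition, Springer, 1998.

\bibitem{DJ} P. Dupuis and D. Johnson. Moderate deviations-based importance sampling for stochastic recursive equations. \emph{Adv. in Appl. Probab.}, 49, 2017.

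\bibitem{DSZ} P. Dupuis, K. Spiliopoulos and X. Zhou. Escaping from an attractor: importance sampling and rest points I. \emph{Ann. Appl. Probab.}, 25:2909--2958, 2015.

\bibitem{DW} P. Dupuis and H. Wang. Subsolutions of an Isaacs equation and efficient schemes for importance sampling. \emph{Math. Oper. Res.}, 32:723--757, 2007.

\bibitem{GSS} I. Gasteratos, M. Salins and K. Spiliopoulos. Importance sampling for stochastic reaction-diffusion equations in the moderate deviation regime. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, doi:10.1007/s40072-023-00320-x. Statement numbers refer to arXiv:2206.00646.

\bibitem{Gussetti} E. Gussetti. Pathwise central limit theorem and moderate deviations via rough paths for SPDEs with multiplicative noise. arXiv:2307.10965, 2023.

\bibitem{GT} A. Guyader and H. Touchette. Efficient large deviation estimation based on importance sampling. arXiv:2003.05274, 2020.

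\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces: Isoperimetry and Processes}. Springer, 1991.

\bibitem{MS} M. B. Marcus and L. A. Shepp. Sample behavior of Gaussian processes. In \emph{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability, Vol. II}, pages 423--441. University of California Press, 1972.

\bibitem{SS} M. Salins and K. Spiliopoulos. Rare event simulation via importance sampling for linear SPDE's. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 5:652--690, 2017. arXiv:1609.04365.

\end{thebibliography}

\end{document}
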